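\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmaa}{Theorem A$'$}
\newtheorem*{sphere}{Sphere Embedding Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\La}{\Lambda}
\newcommand{\bd}{\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[A short proof of the Adem--Hambleton bounds]{A Short Proof of the Adem--Hambleton Bounds for Minimal Euler Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

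\begin{abstract}
Let $q_{2n}(G)$ be the least value of $(-1)^n\chi(M)$ among closed orientable topological $2n$--manifolds with fundamental group $G$ and $(n-1)$--connected universal cover. Adem and Hambleton bounded $q_{2n}(G)$ above and below, for $G$ finite, in terms of Swan's invariants of resolutions. We give a short proof of their theorem for all $n\ge2$. The algebra on each side is one application of Schanuel's lemma. In dimension four, the upper bound then follows by re-embedding some belt spheres of a handlebody and doing surgery on them. The same argument gives their estimates for infinite groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:one}

How far does the fundamental group of a closed orientable manifold of even dimension constrain its Euler characteristic? Hausmann and Weinberger \cite{HW} studied this question for $4$--manifolds, and Adem and Hambleton \cite{AH} extended their invariant to all even dimensions, as follows.

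\begin{definition}
Let $n\ge2$. A \emph{$(G,n)$--manifold} is a closed, connected, orientable topological $2n$--manifold $M$ with $\pi_1(M)=G$ whose universal cover $\wt M$ is $(n-1)$--connected. The least value of $(-1)^n\chi(M)$ on such manifolds is denoted by $q_{2n}(G)$.
\end{definition}

Suppose first that $G$ is finite, and put $\La=\bZ G$. A \emph{$k$--step resolution} is an exact sequence $P_k\to\dots\to P_0\to\bZ\to0$ in which the $P_i$ are finitely generated projective $\La$--modules. Write $\rk P_i=\rank_\bZ(P_i)/|G|$, which is the usual rank if $P_i$ is free, and
\[
\chi_k(P)=\rk P_k-\rk P_{k-1}+\dots+(-1)^k\rk P_0 .
\]
Swan's invariants \cite{Swan} are the minimum $\mu'_k(G)$ of $\chi_k(P)$ over all $k$--step resolutions, and its minimum $\mu_k(G)$ over the free ones. Finally, $e_n(G)$ is the smallest integer that is at least
\[
\dim H^n(G;\bF)+2\sum_{i=0}^{n-1}(-1)^{n-i}\dim H^i(G;\bF)
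\]
for $\bF=\bQ$ and for every $\bF=\bF_p$. Our purpose is to give a short proof of the main result of \cite{AH}.

\begin{thma}[Adem--Hambleton]
For every finite group $G$ and every $n\ge2$,
\[
\max\{e_n(G),\ \mu'_n(G)-\mu'_{n-1}(G)\}\ \le\ q_{2n}(G)\ \le\ 2\mu_n(G).
\]
\end{thma}

The definitions of $e_n$ and of $\mu_k$, $k\le n$, make sense whenever $G$ has \emph{type $F_n$}, that is, whenever some $K(G,1)$ has finite $n$--skeleton. The proof carries over to these groups. Below, \emph{good} is meant in the sense of Freedman and Quinn \cite{FQ}; all finite groups are good.

\begin{thmaa}
Let $G$ have type $F_n$, where $n\ge2$. Then
\[
\max\{e_n(G),\ \mu_n(G)-\mu_{n-1}(G)\}\le q_{2n}(G).
\]
Moreover $q_{2n}(G)\le2\mu_n(G)$, provided that $G$ is good in the case $n=2$.
\end{thmaa}

This contains \cite[Theorem A$'$]{AH}, where $\mu_{n-1}(G)$ is replaced by a geometric variant $\mu''_{n-1}(G)\ge\mu_{n-1}(G)$.

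The difficult part of Theorem A is the upper bound for $n=2$. A presentation of $G$ gives a $4$--manifold, and hence the upper bound of \cite{HW}, but a minimal resolution is not known to come from a presentation. In \cite{AH} the resolution is realized by a three-dimensional D2--complex. Its $2$--skeleton is stabilized and thickened, and a self-homotopy equivalence is constructed and turned into a homeomorphism by the topological $s$--cobordism theorem. This homeomorphism is used to locate a hyperbolic summand in a metabolic form, which is then removed by topological surgery. The lower bound for finite groups is derived there from an extension in the stable module category.

None of these intermediate constructions is needed here. Schanuel's lemma gives a presentation in which a suitable number of the relators already generate the relation module. In the boundary of the corresponding $5$--dimensional handlebody, the belt spheres of the \emph{remaining} relators are disjointly embedded, and they have obvious algebraic duals. These are the hypotheses of the sphere embedding theorem, and surgery on the spheres it provides finishes the proof. We do not avoid Freedman's work: the sphere embedding theorem is applied once. It is the result from which the hyperbolic splitting theorem quoted in \cite{AH} is deduced (see \cite[\S2.1]{PRT}). Apart from it, we use only standard algebraic and manifold topology.

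Several of the ideas are older. Lemma \ref{lem:en} is the argument of \cite{HW}, as extended in \cite{AH}. Reading the upper half of the cochain complex of $M$ as a resolution comes from \cite[\S4]{AH}, where it is combined with a geometric normal form of Wall; Schanuel's lemma replaces that step. The use of Schanuel's lemma to compare a resolution with a cell complex is classical (see \cite[\S2]{H}). Lowering the Euler characteristic of a $4$--manifold by topological surgery goes back, in this problem, to Hambleton and Kreck \cite[\S4]{HK}. The dual spheres come from the cycles that appear in Quillen's plus construction, which Mannan \cite{Mannan} related to D2--complexes and which has a four-dimensional version in \cite[\S11.1]{FQ}.

Section \ref{sec:two} proves the lower bound in Theorem A, and Section \ref{sec:three} the upper bound. Section \ref{sec:four} treats infinite groups, and Section \ref{sec:five} comments on dimension four.

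\section{Resolutions from $(n-1)$--connected $2n$--manifolds}\label{sec:two}

Fix $n\ge2$. For a chain complex $C$, let $Z(C)$ denote the kernel of $C_{n-1}\to C_{n-2}$. We use the standard long form of Schanuel's lemma \cite[Lemma VIII.4.4]{Brown}.

\begin{lemma}[Schanuel]\label{lem:schanuel}
Suppose that the complexes $C$ and $P$, truncated above degree $n-1$, are $(n-1)$--step resolutions. Then
\[
Z(C)\oplus U\cong Z(P)\oplus V,
\]
where $U=P_{n-1}\oplus C_{n-2}\oplus P_{n-3}\oplus\cdots$ and $V=C_{n-1}\oplus P_{n-2}\oplus C_{n-3}\oplus\cdots$. In particular, $\rk V-\rk U=\chi_{n-1}(C)-\chi_{n-1}(P)$.
\end{lemma}

The first of the two lower bounds needs only Betti numbers.

\begin{lemma}\label{lem:en}
If $G$ has type $F_n$ and $M$ is a $(G,n)$--manifold, then $e_n(G)\le(-1)^n\chi(M)$.
\end{lemma}

\begin{proof}
For any field $\bF$, Poincar\'e duality gives
\[
(-1)^n\chi(M)=\dim H^n(M;\bF)+2\sum_{i=0}^{n-1}(-1)^{n-i}\dim H^i(M;\bF).
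\]
The classifying map $M\to BG$ is $n$--connected, so $H^i(G;\bF)\to H^i(M;\bF)$ is bijective for $i<n$ and injective for $i=n$.
\end{proof}

\begin{theorem}\label{thm:lower}
If $G$ is finite and $M$ is a $(G,n)$--manifold, then
\[
\mu'_n(G)-\mu'_{n-1}(G)\le(-1)^n\chi(M).
\]
\end{theorem}

\begin{proof}
The manifold $M$ is homotopy equivalent to a finite CW complex of dimension $2n$ (\cite{KS}, \cite[Theorems E and F]{Wall}). Let $C$ be the cellular chain complex of the universal cover of this complex. Write $A^*=\Hom_\La(A,\La)$, made into a left module by $g\mapsto g^{-1}$. Since $\wt M$ is $(n-1)$--connected, $C_n\to\dots\to C_0\to\bZ\to0$ is exact. By Poincar\'e duality $H^{2n-i}(M;\La)\cong H_i(\wt M)$, so
\begin{equation}\label{eq:dual}
C_n^*\to C_{n+1}^*\to\dots\to C_{2n}^*\to\bZ\to0
\end{equation}
is exact as well. We shall replace its first term.

Choose an $(n-1)$--step resolution $P$ with $\chi_{n-1}(P)=\mu'_{n-1}(G)$, and take $U$ and $V$ from Lemma \ref{lem:schanuel}. The composite
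\[
C_n\oplus U\xrightarrow{\ \bd\oplus1\ }Z(C)\oplus U\cong Z(P)\oplus V\longrightarrow V
\]
is onto and $V$ is projective. Its kernel $W$ is therefore a direct summand of $C_n\oplus U$. Thus $W$ and $W^*$ are projective, of rank
\[
\rk C_n+\rk U-\rk V=\chi_n(C)+\chi_{n-1}(P).
\]
Since $\bd^2=0$, the map $(\bd,0)\colon C_{n+1}\to C_n\oplus U$ takes values in $W$. Every homomorphism $W\to\La$ extends to $C_n\oplus U$, so the dual map $W^*\to C_{n+1}^*$ has the same image as $C_n^*\to C_{n+1}^*$. By \eqref{eq:dual},
\begin{equation}\label{eq:new}
W^*\to C_{n+1}^*\to\dots\to C_{2n}^*\to\bZ\to0
\end{equation}
is an $n$--step resolution. Hence
\[
\mu'_n(G)\le\chi_n(C)+\chi_{n-1}(P)+\sum_{i=n+1}^{2n}(-1)^{i-n}\rk C_i=(-1)^n\chi(M)+\mu'_{n-1}(G).\qedhere
\]
\end{proof}

\section{Minimal subcomplexes and belt spheres}\label{sec:three}

In this section $G$ is any group of type $F_n$. A \emph{$K(G,n)$--complex} is a finite CW complex $X$ of dimension at most $n$, with $\pi_1(X)=G$ and $\wt X$ $(n-1)$--connected. The $n$--skeleton of a suitable $K(G,1)$ is an example. For a subcomplex $L\subset X$, the symbol $\wt L$ means the preimage of $L$ in $\wt X$.

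We begin by recalling the usual thickening (compare \cite[\S2]{KrS}).

\begin{lemma}\label{lem:thick}
A $K(G,n)$--complex $X$ is homotopy equivalent to a compact, smooth, stably parallelizable $(2n+1)$--manifold $N(X)$ with one $i$--handle for each $i$--cell, by an equivalence identifying the handle and cellular chain complexes over $\La$. The boundary $M(X)=\bd N(X)$ is a $(G,n)$--manifold with $\chi(M(X))=2\chi(X)$, and $\pi_n(M(X))\to\pi_n(N(X))$ is onto.
\end{lemma}

\begin{proof}
If a $(2n+1)$--dimensional handlebody $N$ has only handles of index at most $n$, then the dual handles have index at least $n+1$, so $(N,\bd N)$ is $n$--connected. Suppose that the $(i-1)$--skeleton has been thickened, where $i\le n$. The attaching maps of the $i$--cells can then be pushed into the boundary, and made disjoint embeddings by general position. Their normal bundles are stably trivial of rank $2n+1-i>i$, hence trivial. As $\pi_{i-1}O(2n+1-i)\to\pi_{i-1}O$ is onto, they can be framed so that the stable parallelization extends over the $i$--handles. This constructs $N(X)$. The assertions about $M(X)$ follow from the connectivity of the pair and the identity $\chi(\bd N)=2\chi(N)$ for odd-dimensional $N$.
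\end{proof}

Next we transfer the number $\mu_n(G)$ from a resolution to a subcomplex.

\begin{proposition}\label{prop:pair}
There are a $K(G,n)$--complex $X$ and a subcomplex $L\subset X$ containing the $(n-1)$--skeleton, such that
\[
(-1)^n\chi(L)=\mu_n(G)\qquad\text{and}\qquad\bd C_n(\wt L)=\bd C_n(\wt X).
\]
\end{proposition}

\begin{proof}
Let $F$ be a free $n$--step resolution with $\chi_n(F)=\mu_n(G)$. Let $K$ be any $K(G,n)$--complex, and put $C=C_*(\wt K)$. Lemma \ref{lem:schanuel} gives
\[
Z(C)\oplus\La^u\cong Z(F)\oplus\La^v,\qquad v-u=\chi_{n-1}(C)-\chi_{n-1}(F).
\]
Wedge onto $K$ a total of $u$ discs $D^n$, each contributing one $(n-1)$--cell and one $n$--cell. This adds a summand $\La^u$ to $Z(C)$ and adds $u$ to $\chi_{n-1}(C)$. So we may assume that
\[
Z(C)\cong Z(F)\oplus\La^v,\qquad v=\chi_{n-1}(C)-\chi_{n-1}(F).
\]
Since $F_n$ maps onto $Z(F)$, the module $Z(C)$ is generated by $s=\rk F_n+v$ elements.

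Let $Y$ be the $(n-1)$--skeleton of $K$. Its preimage $\wt Y\subset\wt K$ is $(n-2)$--connected, so the Hurewicz map $\pi_{n-1}(\wt Y)\to H_{n-1}(\wt Y)=Z(C)$ is onto, also when $n=2$. Represent the $s$ generators by maps $S^{n-1}\to\wt Y$, and attach $n$--cells to $Y$ along their projections. Call the result $L$, and put $X=K\cup_YL$. The new attaching maps are null-homotopic in $K$, so $X$ is a $K(G,n)$--complex. Both $\bd C_n(\wt L)$ and $\bd C_n(\wt X)$ equal $Z(C)$, and
\[
(-1)^n\chi(L)=s-\chi_{n-1}(C)=\rk F_n-\chi_{n-1}(F)=\mu_n(G).\qedhere
\]
\end{proof}

For $n\ge3$ we shall simply thicken $L$. For $n=2$ the group $\pi_1(L)$ may be larger than $G$, and we thicken $X$ instead. We then need the following theorem of Freedman and Quinn \cite{FQ}, with the geometric duals supplied by Powell, Ray and Teichner. Here $\lambda$ is the equivariant intersection form.

\begin{sphere}[{special case of \cite[Theorem B]{PRT}}]
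Let $M$ be a closed, connected, smooth spin $4$--manifold with good fundamental group, and let $b_1,\dots,b_r\subset M$ be disjoint, smoothly embedded $2$--spheres. Suppose that there are classes $a_1,\dots,a_r\in\pi_2(M)$ with $\lambda(a_i,b_j)=\delta_{ij}$. Then the $b_j$ are homotopic to disjoint, locally flat embedded spheres $\bar b_j$ which have geometric duals. That is, there are immersed spheres $\bar a_i$ such that $\bar a_i$ meets $\bar b_i$ transversely in one point and misses $\bar b_j$ for $j\ne i$.
\end{sphere}

The general statement asks that $w_2(a_i)=0$, and that the mutual intersection numbers and reduced self-intersection numbers of the $b_j$ vanish. Both conditions are automatic in the case stated. It imposes no condition on the intersections among the $a_i$.

\begin{theorem}\label{thm:four}
Let $X$ be a finite connected $2$--complex with good fundamental group $G$. Let $L\subset X$ be a subcomplex containing the $1$--skeleton, with $\bd C_2(\wt L)=\bd C_2(\wt X)$. Then there is a $(G,2)$--manifold with Euler characteristic $2\chi(L)$.
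\end{theorem}

\begin{proof}
Put $N=N(X)$ and $M=M(X)$. The manifold $M$ is stably parallelizable, hence spin. Let $\sigma_1,\dots,\sigma_r$ be the $2$--cells of $X$ outside $L$, each with a chosen lift to $\wt X$. Let $b_1,\dots,b_r\subset M$ be the belt spheres of the corresponding $2$--handles. They are disjointly embedded, with trivial normal bundles.

By hypothesis there are chains $x_i\in C_2(\wt L)$ with $\bd x_i=\bd\sigma_i$. The cycle $\sigma_i-x_i$ defines a class in $H_2(\wt N)=\pi_2(N)$, which by Lemma \ref{lem:thick} is the image of some $a_i\in\pi_2(M)$. The coefficient of $\sigma_j$ in a $2$--cycle of $\wt N$ is the equivariant intersection number of that cycle with the cocore of the $j$-th handle. For a cycle coming from the boundary, this is its intersection number in $M$ with the boundary $b_j$ of the cocore, suitably oriented. Since $x_i$ involves none of the $\sigma_j$, we obtain
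\[
\lambda(a_i,b_j)=\delta_{ij}.
\]

Let $\bar b_j$ and $\bar a_j$ be given by the Sphere Embedding Theorem. Each $\bar b_j$ has a normal bundle \cite[\S9.3]{FQ}, which is trivial because its Euler number is $b_j\cdot b_j=0$. Remove the interiors of disjoint neighbourhoods $\bar b_j\times D^2$ to obtain $M_0$, and glue in $r$ copies of $D^3\times S^1$ to obtain a closed orientable manifold $M'$.

The map $\pi_1(M_0)\to\pi_1(M)$ is onto, with kernel normally generated by the meridians of the $\bar b_j$. Each meridian is null-homotopic in the complement of $\bigcup_j\bar b_j$, by means of the punctured dual sphere. Thus $\pi_1(M_0)=G$. Gluing in $D^3\times S^1$ along $S^2\times S^1$ does not change the fundamental group, so $\pi_1(M')=G$. Finally,
\[
\chi(M')=\chi(M)-2r=2(\chi(X)-r)=2\chi(L).\qedhere
\]
\end{proof}

\begin{proof}[The proof of Theorem A]
The lower bound is Lemma \ref{lem:en} together with Theorem \ref{thm:lower}. For the upper bound, take $L\subset X$ from Proposition \ref{prop:pair}.

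If $n\ge3$, then $L$ contains the $2$--skeleton of $X$, so $\pi_1(L)=G$ and $\wt L$ is the universal cover of $L$. The equality $\bd C_n(\wt L)=\bd C_n(\wt X)$ shows that $H_i(\wt L)=H_i(\wt X)$ for $i<n$. Hence $L$ is a $K(G,n)$--complex, and $M(L)$ is a $(G,n)$--manifold with $(-1)^n\chi(M(L))=2\mu_n(G)$.

If $n=2$, then Theorem \ref{thm:four} applies, because finite groups are good. It gives a $(G,2)$--manifold with Euler characteristic $2\chi(L)=2\mu_2(G)$.
\end{proof}

\section{The proof of Theorem A$'$}\label{sec:four}

Let $G$ have type $F_n$. The proof of the upper bound used finiteness only to know that $G$ is good when $n=2$, and Lemma \ref{lem:en} did not use it at all. It remains to show that every $(G,n)$--manifold $M$ satisfies $\mu_n(G)-\mu_{n-1}(G)\le(-1)^n\chi(M)$.

Carry out the construction in the proof of Theorem \ref{thm:lower} with a \emph{free} resolution $P$ such that $\chi_{n-1}(P)=\mu_{n-1}(G)$. Then $U$, $V$ and $W\oplus V\cong C_n\oplus U$ are free, and \eqref{eq:new} is exact as before. Adding the identity map $V^*\to V^*$ to its first two terms gives a free $n$--step resolution
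\[
(C_n\oplus U)^*\to C_{n+1}^*\oplus V^*\to C_{n+2}^*\to\dots\to C_{2n}^*\to\bZ\to0 .
\]
Since $\rk U-\rk V=\chi_{n-1}(P)-\chi_{n-1}(C)$, the value of $\chi_n$ on this resolution is $(-1)^n\chi(M)+\mu_{n-1}(G)$. This value is at least $\mu_n(G)$, as required.\qed

\section{Some remarks and a question in dimension four}\label{sec:five}

\begin{remark}
The role of the Sphere Embedding Theorem can be seen directly. Surgery on the original smooth spheres $b_j$ gives the boundary of a thickening of $L$. This manifold has the required Euler characteristic, but its fundamental group is $\pi_1(L)$. The kernel of $\pi_1(L)\to G$ is $\pi_1(\wt L)$, which is perfect because $H_1(\wt L)=0$. Re-embedding the spheres serves only to kill this kernel, as in the plus construction of \cite[\S11.1]{FQ}.

In general the kernel cannot be avoided by choosing other relators on the same generators. Bartholdi, Bridson, Mikhailov and Nicholson \cite{BBMN} have found two-generator presentations of infinite groups whose relation modules are cyclic, although the groups are not one-relator groups.
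\end{remark}

The manifolds constructed above are smooth when $n\ge3$. For $n=2$ the argument gives only topological manifolds, as does that of \cite{AH}. Miller Eismeier \cite{ME} has shown that the smooth and topological minima differ for a certain infinite group.

\begin{question}
If $G$ is finite, is there a closed orientable \emph{smooth} $4$--manifold $M$ with $\pi_1(M)=G$ and $\chi(M)\le2\mu_2(G)$?
\end{question}

\end{document}
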